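\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Large Treewidth is Witnessed by Bounded Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every hereditary graph class of unbounded treewidth has a hereditary subclass of unbounded treewidth and bounded twin-width.
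This confirms a conjecture of Alecu, Bonnet, Bureo Villafana, and Trotignon, who proposed it after showing that the unavoidable induced subgraphs of large treewidth lie in no proper hereditary class.
Our bound on the twin-width depends only on the size of an excluded clique and of an excluded biclique induced minor, and is an absolute constant if there is no such exclusion.
We also show that large girth cannot replace these exclusions.

The main tool is a local-to-global theorem for twin-width: if a graph has pathwidth at most~$p$ and all its subgraphs on at most $n(c,p)$ vertices have treewidth at most~$c$, then its twin-width is $2^{O(c)}$, independently of~$p$.
\end{abstract}

\section{Introduction}

The Grid Minor theorem~\cite{RS86} finds, in any graph of large treewidth, a subgraph that still has large treewidth but is otherwise very simple: a subdivided wall.
Much work has gone into the search for an induced version.
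Its outcomes must include cliques, bicliques, subdivided walls, and line graphs of subdivided walls.
These suffice for graphs that exclude a minor~\cite{AAKST21} or have bounded degree~\cite{Korhonen23}.
They do not suffice in general, as shown by the Pohoata--Davies grids~\cite{Pohoata14,Davies22}, the graphs of Bonamy et al.~\cite{Bonamy24}, and a growing collection of layered wheels~\cite{ST21,CT24,CFHSW25}.

Alecu, Bonnet, Bureo Villafana, and Trotignon~\cite{ABBT25} explained why this list keeps growing.
For every graph~$H$, they built a hereditary class of unbounded treewidth whose $H$-free members have bounded treewidth.
So an induced grid theorem cannot have all its outcomes in one proper hereditary class.
It could still assert that some complexity measure is bounded on the outcomes, with a bound that depends on the ambient class.
They singled out twin-width as a candidate.

\begin{conjecture}[{\cite[Conjecture 4]{ABBT25}}]\label{conj:main}
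If a hereditary class has unbounded treewidth, then one of its subclasses has unbounded treewidth and bounded twin-width.
\end{conjecture}

Their evidence was a list of examples, together with a proof for the neat, upward-restricted layered wheels~\cite[Theorem 1.8]{ABBT25}.
We prove the conjecture in full.

\begin{theorem}\label{thm:main}
Every hereditary class of unbounded treewidth has a hereditary subclass of unbounded treewidth and bounded twin-width.
\end{theorem}

Chudnovsky, Hajebi, and Spirkl~\cite{CHS24} determined the unavoidable induced subgraphs of graphs with a large biclique induced minor.
Using their result, we obtain an absolute bound on the twin-width when the class has arbitrarily large biclique induced minors.
The remaining classes, the home of the layered wheels, are the ones for which no description is available.
For those we prove a uniform statement.

\begin{theorem}\label{thm:uniform}
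For every integer $s\geq1$ there is an integer $d=2^{O(4^s)}$ such that, for every~$k$, every graph of sufficiently large treewidth has
\begin{itemize}[nosep]
\item $K_s$ as a subgraph, or $K_{s,s}$ as an induced minor, or
\item an induced subgraph of treewidth at least $k$ and twin-width at most~$d$.
\end{itemize}
\end{theorem}

The point is that $d$ does not depend on~$k$.
Thus, for each fixed~$s$, there \emph{is} a single proper hereditary class containing all the outcomes, and it is a well-behaved one.
For instance, it has only $n!\,2^{O(n)}$ labeled $n$-vertex members~\cite{tww2}.

By~\cite{ABBT25}, the bound $d$ has to grow with~$s$.
One may hope to weaken the induced minor $K_{s,s}$ to a subgraph~$K_{s,s}$, which is the usual hypothesis in this area.
This fails, even in classes of large girth.

\begin{theorem}\label{thm:girth}
For all integers $g$ and $d$, there is a hereditary class of girth at least $g$ and unbounded treewidth whose members of twin-width at most $d$ have bounded treewidth.
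\end{theorem}

\subsection{From small subgraphs to twin-width}

Call a graph \emph{$(n,c)$-thin} if all its subgraphs on at most $n$ vertices have treewidth at most~$c$.
The heart of the paper is the following theorem.

\begin{theorem}\label{thm:local}
For all integers $c,p\geq1$ there is an integer $n$ such that every $(n,c)$-thin graph of pathwidth at most $p$ has twin-width at most $2^{500(c+2)}$.
\end{theorem}

The graphs in question can be arbitrarily large compared with~$n$, and their treewidth can be as large as~$p$.
Yet their twin-width is bounded as if their treewidth were $O(c)$.
The exponential dependence on $c$ is necessary, as it already is for graphs of treewidth~$c$~\cite{BD23}.
Some global hypothesis is necessary too: for fixed~$n$, the $n$-subdivisions of cliques are $(n,1)$-thin and have unbounded twin-width~\cite{tww2}.

To prove Theorem~\ref{thm:local}, we build a partition sequence from the top down, by refining a partition and \emph{pinning} vertices, that is, making them singletons.
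We must keep the number of parts and of pinned vertices adjacent to any other part bounded in terms of $c$ alone.
Yet we have to pin whole bags of a path-decomposition.

Section~\ref{sec:pin} shows how to pin a set $W$ of bounded size.
Thinness lets us enlarge $W$ so that each vertex is close to only $O(c)$ vertices of~$W$.
We then give binary names to the vertices of~$W$, and let every other vertex record a prefix of each nearby name.
The prefix loses one digit per unit of distance, so adjacent vertices record almost the same information.

Each such operation multiplies the degrees of the parts by a constant, and we need unboundedly many of them.
Two facts stop the losses from adding up.
First, the partition used to pin a set is trivial far from that set.
Second, a partition built with a larger radius refines the earlier ones, and so replaces them.
In Section~\ref{sec:local} we sweep along a path-decomposition, by induction on its width, so that at most four of these partitions are ever superimposed.

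In Section~\ref{sec:extract} we extract an induced subgraph to which Theorem~\ref{thm:local} applies, and prove Theorems~\ref{thm:main} and~\ref{thm:uniform}.
Section~\ref{sec:girth} proves Theorem~\ref{thm:girth}.

\subsection{Related work and further directions}

\textbf{Earlier results and borrowed ideas.}
The closest general result that we are aware of is due to Bonnet~\cite{Bonnet24}: graphs of large treewidth with no $K_{t,t}$ subgraph have 2-connected induced subgraphs of large treewidth and average degree close to~2.
This does not control twin-width, as the subdivided cliques above show.

Section~\ref{sec:extract} uses the contraction--uncontraction technique of Korhonen~\cite{Korhonen23} (see also~\cite{BHKM23}), and chains of minimum separators as in the work of Marx, O'Sullivan, and Razgon~\cite{MOR13}.
Our bookkeeping for partition sequences is a variant of oriented twin-width~\cite{tww6}.
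Separating vertices one binary digit at a time is reminiscent of the bound on the twin-width of long subdivisions~\cite{tww2}.
Lemma~\ref{lem:closure} resembles the closure lemma of Drange et al.~\cite{Drange16}, but its bounds do not depend on the radius.
It uses the standard closure under lowest common ancestors~\cite{FLMS12}.
The construction in Section~\ref{sec:girth} adapts that of~\cite{ABBT25}.

\medskip
\textbf{Beyond pathwidth.}
Our sweep relies on the linear shape of a path-decomposition.

\begin{problem}
Does Theorem~\ref{thm:local} hold with treewidth in place of pathwidth?
\end{problem}

\textbf{Other parameters.}
Classes of bounded stack number have bounded twin-width~\cite{tww2}, so a positive answer to the next question would strengthen Theorem~\ref{thm:uniform}.

\begin{problem}
Does Theorem~\ref{thm:uniform} hold with stack number in place of twin-width?
\end{problem}

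Theorem~\ref{thm:main} also has a natural dense counterpart.

\begin{problem}
Does every hereditary class of unbounded clique-width have a subclass of unbounded clique-width and bounded twin-width?
\end{problem}

\section{Preliminaries}

Graphs are simple, and are finite except in Section~\ref{sec:girth}.

\subsection{Induced subgraphs, induced minors, and constellations}

For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in~$X$, and $N[X]:=X\cup N(X)$.
We say that $X$ is \emph{connected} if $G[X]$ is.
Two disjoint sets are \emph{anticomplete} if no edge joins them.
The distance to the empty set is infinite.
An \emph{induced minor} of $G$ is obtained from an induced subgraph of $G$ by contracting edges.
A class is \emph{hereditary} if it is closed under taking induced subgraphs.
The \emph{$g$-subdivision} of a graph replaces each edge by a path with $g$ internal vertices.

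An \emph{$(r,r)$-constellation} is a graph with a stable set $S$ of size $r$ whose removal leaves exactly $r$ components, such that each component is a path containing a neighbor of every vertex of~$S$.
It has a $K_{r,r}$ minor, hence treewidth at least~$r$.
It is \emph{$\ell$-ample} if the vertices of $S$ are pairwise at distance more than $\ell+1$.

\begin{theorem}[{Chudnovsky, Hajebi, Spirkl~\cite[Theorem 2.3]{CHS24}}]\label{thm:chs}
For all $r,\ell\geq1$ there is an integer $s$ such that every graph with a $K_{s,s}$ induced minor has one of the following as an induced subgraph: $K_{r,r}$, a subdivision of the $r\times r$ wall, the line graph of such a subdivision, or an $\ell$-ample $(r,r)$-constellation.
\end{theorem}

\subsection{Treewidth, pathwidth, and treedepth}

We write $\tw(G)$ and $\pw(G)$ for the treewidth and the pathwidth of~$G$.
Both equal $-1$ if $G$ has no vertex.
We use the Grid Minor theorem in the following form.

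\begin{theorem}[Robertson, Seymour~\cite{RS86}]\label{thm:grid}
For every $k$, every graph of sufficiently large treewidth has a subgraph of maximum degree at most $3$ and treewidth at least~$k$.
\end{theorem}

A set $Z\subseteq V(G)$ is \emph{well-linked} if for all $A,B\subseteq Z$ with $|A|=|B|$, not necessarily disjoint, there are $|A|$ vertex-disjoint $A$--$B$ paths in~$G$.
Subsets of well-linked sets are well-linked.

\begin{theorem}[Reed~\cite{Reed97}, see also~\cite{HW17}]\label{thm:wl}
The maximum size of a well-linked set of $G$ lies between $\tw(G)+1$ and $4(\tw(G)+1)$.
\end{theorem}

A graph has \emph{treedepth} at most $D$ if there is a rooted forest on its vertex set, with at most $D$ nodes on each branch, such that every edge joins a node to one of its ancestors.
A node counts as its own ancestor and descendant.
The forest can be chosen so that the descendants of each node form a connected set of the graph.
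Every path of such a graph has fewer than $2^D$ vertices.

Dvo\v{r}\'ak~\cite[Theorem 3]{Dvorak18} proved that, for every $s$ and every graph~$H$, the graphs with no induced $K_s$, $K_{s,s}$, or subdivision of $H$ form a class of bounded expansion.
We take $H=K_{s,s}$, and combine this with the low treedepth colorings of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM08}.

\begin{theorem}[\cite{Dvorak18,NOdM08}]\label{thm:ltd}
For all $s,n\geq1$ there is an integer $q$ such that every graph with no $K_s$ subgraph and no $K_{s,s}$ induced minor has a vertex coloring with $q$ colors in which any $n$ or fewer color classes induce a graph of treedepth at most~$n$.
\end{theorem}

\subsection{Twin-width and partial partitions}

Two disjoint vertex sets are \emph{homogeneous} if either all or none of the possible edges between them are present.
The \emph{red degree} of a part in a partition of $V(G)$ is the number of other parts with which it is not homogeneous.
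The \emph{twin-width} $\tww(G)$ is the least $d$ such that one can go from the partition $\{V(G)\}$ to the partition into singletons, splitting one part in two at a time, with all red degrees at most $d$ throughout~\cite{tww1}.
Twin-width does not increase when passing to an induced subgraph.
Cliques and bicliques have twin-width~0, and planar graphs have twin-width at most~183~\cite{JP22}.

A \emph{partial partition} of $G$ is a family of disjoint non-empty subsets of $V(G)$, called \emph{cells}.
The vertices that lie in no cell are \emph{pinned}.
We write $\{Y\}$ for the partial partition whose only cell is~$Y$; it has no cell if $Y=\emptyset$.
We say that $\cQ$ \emph{refines} $\cP$ if every cell of $\cQ$ is contained in a cell of~$\cP$.
The \emph{meet} $\cP\wedge\cQ$ consists of the non-empty intersections of a cell of $\cP$ with a cell of~$\cQ$.

We call $\cP\to\cQ$ a \emph{$d$-step} if $\cQ$ refines $\cP$ and, for every cell $X$ of~$\cP$,
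\begin{itemize}[nosep]
\item $N[X]$ intersects at most $2^d$ cells of~$\cQ$, and
\item $N[X]$ contains at most $d$ vertices that are pinned in~$\cQ$.
\end{itemize}
We say that $\cP$ is \emph{$d$-sparse} if $\cP\to\cP$ is a $d$-step.
It is \emph{$d$-resolvable} if a sequence of $d$-steps leads from $\cP$ to the partial partition with no cell.

\begin{lemma}\label{lem:tww}
If $\{V(G)\}$ is $d$-resolvable, then $\tww(G)\leq4^d+d$.
\end{lemma}

\begin{proof}
Given a partial partition~$\cP$, define a partition $\cP^+$ of $V(G)$ as follows.
Each pinned vertex is a singleton, and each cell is split according to the neighborhoods of its vertices among the pinned vertices.
Let $\cP\to\cQ$ be a $d$-step.
Then $\cQ^+$ refines~$\cP^+$, and it suffices to bound the red degrees in any partition $\mathcal R$ that lies between the two.

A vertex pinned in $\cP$ is homogeneous with every other part of~$\mathcal R$.
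Any remaining part of $\mathcal R$ lies in a cell $X$ of~$\cP$, so its red degree is at most the number of parts of $\cQ^+$ that intersect~$N[X]$.
Each cell of $\cQ$ lies in a cell of~$\cP$, hence has at most $d$ neighbors pinned in~$\cQ$, hence is split into at most $2^d$ parts in~$\cQ^+$.
So that number is at most $2^d\cdot2^d+d$.
\end{proof}

We combine steps with three rules.

\begin{lemma}\label{lem:rules}
Let $\cP$ be a $d$-sparse partial partition of~$G$.
\begin{enumerate}[label=(\roman*),nosep]
\item Let $U\subseteq V(G)$ contain all cells of~$\cP$. If $\cQ\to\cQ'$ is an $e$-step in $G[U]$, then $\cP\wedge\cQ\to\cP\wedge\cQ'$ is a $(d+e)$-step in~$G$.
\item If every vertex of $N(Y)$ is pinned in~$\cP$, then $\cP\wedge\{Y\}$ is $d$-sparse.
\item Let $Y,Y'$ be anticomplete sets whose union contains all cells of~$\cP$, and let $e>d$. If $\cP\wedge\{Y\}$ and $\cP\wedge\{Y'\}$ are $e$-resolvable, then so is~$\cP$.
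\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $X$ be a cell of $\cP\wedge\cQ$.
The set $N[X]$ intersects at most $2^d$ cells of $\cP$ and at most $2^e$ cells of~$\cQ'$.
A vertex pinned in $\cP\wedge\cQ'$ is pinned in~$\cP$, or else lies in $U$ and is pinned in~$\cQ'$.
So $N[X]$ contains at most $d+e$ such vertices.

For (ii), a vertex of $N[Y]$ that is pinned in $\cP\wedge\{Y\}$ is already pinned in~$\cP$.

For (iii), first split every cell between $Y$ and~$Y'$, which is a $(d+1)$-step.
Then resolve the cells in $Y$ while keeping those in $Y'$ fixed, and finally resolve those in~$Y'$.
The closed neighborhood of a cell on one side avoids the other side, so these are $e$-steps.
\end{proof}

\section{Pinning a bounded set of vertices}\label{sec:pin}

In this section and the next we fix an integer $c\geq1$, and set
\[a:=3c+3\qquad\text{and}\qquad\delta:=20(a+1)=60c+80.\]
All other constants may depend on~$c$.

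Let $W\subseteq V(G)$.
For $u\notin W$ and $w\in W$, let $\dist_W(u,w)$ be the length of a shortest $u$--$w$ path whose only vertex in $W$ is~$w$, or $\infty$ if there is none.
For $r\geq0$, let $\Pi(W,r)$ be the partial partition that pins $W$ and groups the other vertices $u$ according to the vector
\[\big(\min\{\dist_W(u,w),\,r+1\}\big)_{w\in W}.\]

\begin{observation}\label{obs:profile}
If $W\subseteq W'$ and $r\leq r'$, then $\Pi(W',r')$ refines $\Pi(W,r)$.
\end{observation}

\begin{proof}
Let $u\notin W'$ and $w\in W$.
Cutting a path at its first vertex in $W'$ shows that $\dist_W(u,w)$ is the minimum of $\dist_{W'}(u,w)$ and of the sums $\dist_{W'}(u,w')+\dist_W(w',w)$ over $w'\in W'\setminus W$.
\end{proof}

We say that $W$ is \emph{$R$-closed} if, for every $u\notin W$, at most $a$ vertices $w\in W$ satisfy $\dist_W(u,w)\leq R$.
The next lemma is the only place where we use the treewidth of small subgraphs.
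It matters that neither $a$ nor the length of the sequence depends on~$R$.

\begin{lemma}\label{lem:closure}
For all $m,R\geq1$ there is an integer $n$ with the following property.
Let $G$ be $(n,c)$-thin and let $W$ be a set of at most $m$ vertices.
Then there is a sequence of at most $2m(c+1)$ distinct vertices, all at distance at most $n$ from~$W$, that contains $W$ and whose prefixes are all $R$-closed.
\end{lemma}

\begin{proof}
Set $q:=2m(c+1)$.
For every set $A\subseteq V(G)$ that is not $R$-closed, fix $a+1$ paths of length at most~$R$ from a common vertex outside $A$ to distinct vertices of~$A$, each with only its last vertex in~$A$.
Let $H_A$ be the union of their vertex sets.
Thus $H_A\setminus A$ is connected and has more than $a$ neighbors in~$A$.

Let $S_0:=W$.
Obtain $S_{j+1}$ from $S_j$ by adding $H_A$ for every $A\subseteq S_j$ that is not $R$-closed, and let $S:=S_{q+1}$.
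The size of $S$ is bounded in terms of $c,m,R$, and every vertex of $S$ is at distance at most $2R(q+1)$ from~$W$.
We choose $n$ above both bounds.
Then $G[S]$ has a rooted tree-decomposition with bags of size at most $c+1$.

For each vertex of~$W$, mark a node whose bag contains it.
Also mark the lowest common ancestors of these nodes.
At most $2m$ nodes are marked, and we list them by non-decreasing depth.
Every prefix $F$ of this list is closed under lowest common ancestors, so each component of the tree minus $F$ is adjacent to at most two nodes of~$F$.
Now list the vertices of the marked bags, one bag after the other, omitting repetitions.
This is a sequence $\sigma$ of at most $q$ vertices that contains~$W$.
A prefix $B$ of $\sigma$ consists of the bags of some such $F$ and of part of one further bag.
Hence
\begin{equation}\label{eq:closed}
\text{each component of $G[S]-B$ has at most $3(c+1)=a$ neighbors in $B$.}
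\end{equation}

One of the $q+1$ disjoint sets $S_{j+1}\setminus S_j$, with $0\leq j\leq q$, contains no vertex of~$\sigma$.
Fix such a~$j$, and keep only the vertices of $\sigma$ that lie in~$S_j$.
The resulting sequence still contains~$W$.
Any prefix $A$ of it satisfies $A=B\cap S_j=B\cap S_{j+1}$ for some prefix $B$ of~$\sigma$.
If $A$ were not $R$-closed, then $H_A\subseteq S_{j+1}$.
So $H_A\setminus A$ would be a connected subset of $S\setminus B$ with more than $a$ neighbors in~$B$, contradicting~\eqref{eq:closed}.
\end{proof}

We can now pin any set of bounded size by $\delta$-steps, where $\delta$ does not depend on that size.

\begin{lemma}\label{lem:pin}
For all $m,r\geq1$ there is an integer $M=M(m,r)\geq1$ with the following property.
Let $G$ be $(M,c)$-thin and let $W$ be a set of at most $m$ vertices.
Then $G$ has a $\delta$-sparse partial partition~$\Theta$, whose set $W'$ of pinned vertices contains $W$ and has size at most~$M$, such that:
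\begin{enumerate}[label=(\arabic*),nosep]
\item a sequence of $\delta$-steps leads from $\{V(G)\}$ to~$\Theta$;
\item $\Theta$ refines $\Pi(W,r)$, and $\Pi(W',M)$ refines~$\Theta$;
\item the vertices at distance more than $M$ from $W$ all lie in one cell of~$\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W=\emptyset$, take $\Theta=\{V(G)\}$.
Otherwise set $q:=2m(c+1)$ and $R:=r+q^2$, let $n$ be given by Lemma~\ref{lem:closure}, and set $M:=n+R$.
Let $w_1,\ldots,w_\ell$ be the sequence given by that lemma, so that $1\leq\ell\leq q$.
Set $W_i:=\{w_1,\ldots,w_i\}$.

The \emph{name} of $w_j$ is the infinite binary word whose only $1$ is in position~$j$.
Let $0\leq i\leq\ell$ and $0\leq\rho\leq R$.
For $u\notin W_i$, let $\tau_i^\rho(u)$ be the set consisting of the empty word and, for every $w\in W_i$ with $\dist_{W_i}(u,w)\leq\rho$, of the prefix of length $\rho-\dist_{W_i}(u,w)$ of the name of~$w$.
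As $W_i$ is $R$-closed, $|\tau_i^\rho(u)|\leq a+1$.
Let $\cB_i^\rho$ be the partial partition that pins $W_i$ and groups the other vertices according to~$\tau_i^\rho$.
It has the following properties.

\begin{enumerate}[label=(\alph*)]
\item \emph{If $\rho<R$, then $\cB_i^{\rho+1}$ refines $\cB_i^\rho$.}

Indeed, $\tau_i^\rho(u)$ is obtained from $\tau_i^{\rho+1}(u)$ by erasing the last digit of each non-empty word.

\item \emph{$\Pi(W_i,\rho)$ refines $\cB_i^\rho$. If $\rho\geq q$, then $\cB_i^\rho$ refines $\Pi(W_i,\rho-q)$.}

The first part holds by definition.
For the second, the words of length at least $q$ in $\tau_i^\rho(u)$ come exactly from the vertices $w$ with $\dist_{W_i}(u,w)\leq\rho-q$.
Such a word determines $w$ by the position of its~$1$, and the distance by its length.

\item \emph{If $X$ is a cell of $\cB_i^\rho$ and $\rho'\in\{\rho,\rho+1\}$ is at most~$R$, then $N[X]$ intersects at most $2^{\delta/2}$ cells of $\cB_i^{\rho'}$.}

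View finite binary words as the nodes of the infinite binary tree.
Let $u\in X$ and $v\in N[u]\setminus W_i$.
Consider a word of $\tau_i^{\rho'}(v)$ that comes from $w\in W_i$.
The distances $\dist_{W_i}(u,w)$ and $\dist_{W_i}(v,w)$ differ by at most one.
If $\dist_{W_i}(u,w)\leq\rho$, our word is at distance at most two in the tree from the word of $\tau_i^\rho(u)$ that comes from~$w$.
Otherwise our word has length at most one, so it is at distance at most one from the empty word.
Hence $\tau_i^{\rho'}(v)$ is a subset of the nodes at distance at most two from~$\tau_i^\rho(u)$.
This set of nodes depends only on~$X$, and has size at most $10(a+1)=\delta/2$.

\item \emph{If $\rho>q$, then every cell of $\cB_i^\rho$ has at most $a$ neighbors in~$W_i$.}

By~(b), all vertices of the cell have the same neighbors in~$W_i$, and $W_i$ is $R$-closed.
\end{enumerate}

Set $\Theta_i:=\cB_i^{r+iq}$, so that $\Theta_0=\{V(G)\}$.
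By (c) and~(d), for every~$i$, the closed neighborhood of a cell of $\Theta_i$ intersects at most $2^{\delta/2}$ cells of $\Theta_i$ and contains at most $a$ vertices of~$W_i$.
In particular, $\Theta_i$ is $\delta$-sparse.

Let $1\leq i\leq\ell$.
By (b) and Observation~\ref{obs:profile}, each of the partial partitions
\begin{equation}\label{eq:absorb}
\Theta_i,\qquad\Pi(W_i,r+(i-1)q),\qquad\Pi(W_{i-1},r+(i-1)q),\qquad\Theta_{i-1}
\end{equation}
refines the next one.
So the sequence
\[\Theta_{i-1},\quad\Theta_{i-1}\wedge\cB_i^0,\quad\Theta_{i-1}\wedge\cB_i^1,\quad\ldots,\quad\Theta_{i-1}\wedge\cB_i^{r+iq}\]
ends with~$\Theta_i$.
By~(a), each term refines the previous one.
Let $X$ be a cell of a term other than the last.
Since $X$ lies in a cell of $\Theta_{i-1}$, the set $N[X]$ contains at most $a+1$ vertices of $W_i$ and intersects at most $2^{\delta/2}$ cells of~$\Theta_{i-1}$.
By~(c), and since $\cB_i^0$ has at most one cell, $N[X]$ intersects at most $2^{\delta/2}\cdot2^{\delta/2}$ cells of the next term.
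So this is a sequence of $\delta$-steps.

Take $\Theta:=\Theta_\ell$ and $W':=W_\ell$.
Concatenating the above sequences gives~(1).
Item~(2) follows from~\eqref{eq:absorb}, (b), and Observation~\ref{obs:profile}.
Finally, a vertex $u$ at distance more than $M$ from $W$ is at distance more than $R$ from~$W'$.
So $\tau_\ell^{r+\ell q}(u)$ contains only the empty word, which gives~(3).
\end{proof}

\section{Thin graphs of bounded pathwidth}\label{sec:local}

We prove Theorem~\ref{thm:local} by induction on the pathwidth.
The induction hypothesis allows for a bounded set $W$ of vertices that are already pinned, provided that the current cells depend only on short distances to~$W$.

\begin{lemma}\label{lem:sweep}
For all $p\geq0$ and $m,r\geq1$ there is an integer $n=n(p,m,r)$ with the following property.
Let $G$ be $(n,c)$-thin, let $W$ be a set of at most $m$ vertices, and let $Y\subseteq V(G)\setminus W$ satisfy $N(Y)\subseteq W$ and $\pw(G[Y])<p$.
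Let $\cP$ be a $\delta$-sparse partial partition whose cells have union~$Y$, and that is refined by $\Pi(W,r)\wedge\{Y\}$.
Then $\cP$ is $4\delta$-resolvable.
\end{lemma}

\begin{proof}
We use induction on~$p$.
There is nothing to prove if $Y=\emptyset$, which covers the case $p=0$.
For $p\geq1$, set
\[L:=M(p,1),\qquad m^*:=m+2L+(L+1)p,\qquad r^*:=\max\{r,L\},\qquad M^*:=M(m^*,r^*),\]
and $n:=\max\{L,\,M^*,\,n(p-1,M^*,M^*)\}$.

\medskip
\textbf{Levels.}
Let $X_1,\ldots,X_h$ be a path-decomposition of $G[Y]$ whose bags are non-empty and have size at most~$p$.
Set $i_1:=1$, and let $i_{j+1}$ be the least index $i>i_j$ with $X_i\cap X_{i_j}=\emptyset$, as long as there is one.
This gives indices $i_1<\cdots<i_e$, and we set $i_{e+1}:=h+1$.
Let $B_j:=X_{i_j}$ for $1\leq j\leq e$, and $B_j:=\emptyset$ for $j=0$ and for $j>e$.

The sets $B_j$ are pairwise disjoint, and every bag intersects one of them.
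Hence
\begin{equation}\label{eq:drop}
\pw\Big(G\Big[Y\setminus\bigcup\nolimits_jB_j\Big]\Big)<p-1.
\end{equation}
Give \emph{level} $2j$ to the vertices of~$B_j$.
Any other vertex of $Y$ occurs only in bags $X_i$ with $i_j<i<i_{j+1}$, for a single~$j$, and we give it level $2j+1$.
If $i_j\leq i<i_{j+1}$, then all vertices of $X_i$ have their level in $\{2j,2j+1,2j+2\}$.
So the levels of the two ends of any edge of $G[Y]$ lie in a common set of this form.

For $t\geq0$, let $Y_t$ be the set of vertices of level greater than $2tL$.
Let $Z_t$ be the set of vertices of level strictly between $2tL$ and $2(t+1)L$.
Then $Y_0=Y$, and $Y_t$ is the disjoint union of $Z_t$, $B_{(t+1)L}$, and~$Y_{t+1}$.
The sets $Z_t$ and $Y_{t+1}$ are anticomplete, and
\[N(Y_t)\subseteq W\cup B_{tL},\qquad N(Z_t)\subseteq W\cup B_{tL}\cup B_{(t+1)L}.\]

Apply Lemma~\ref{lem:pin} \emph{in the graph $G[Y]$} to the set~$B_{tL}$, with parameters $p$ and~$1$.
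We obtain a partial partition $\Theta_t$ of $G[Y]$, whose pinned set $W_t$ contains $B_{tL}$ and has size at most~$L$.
In $G[Y]$, every vertex of $Y_{t+1}$ is at distance more than $L$ from~$B_{tL}$.
So, by item~(3) of that lemma,
\begin{equation}\label{eq:far}
\text{the vertices of $Y_{t+1}$ all lie in one cell of $\Theta_t$.}
\end{equation}
The same item gives $\Theta_0=\{Y\}$.

\medskip
\textbf{The sweep.}
Set $\cP_t:=\cP\wedge\Theta_t\wedge\{Y_t\}$.
By Lemma~\ref{lem:rules}(i) and~(ii), $\cP_t$ is $2\delta$-sparse.
We have $\cP_0=\cP$, and $\cP_t$ has no cell when $t$ is large.
It therefore suffices to show that $\cP_t$ is $4\delta$-resolvable whenever $\cP_{t+1}$ is.

Take the meet of $\cP_t$ with each term of a sequence of $\delta$-steps from $\{Y\}$ to $\Theta_{t+1}$ in~$G[Y]$.
By Lemma~\ref{lem:rules}(i), this is a sequence of $3\delta$-steps from $\cP_t$ to
\[\cP'_t:=\cP_t\wedge\Theta_{t+1},\]
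and $\cP'_t$ is $3\delta$-sparse.
As $B_{(t+1)L}$ is now pinned, the cells of $\cP'_t$ lie in $Z_t\cup Y_{t+1}$.
By~\eqref{eq:far}, we have $\cP'_t\wedge\{Y_{t+1}\}=\cP_{t+1}$, which is $4\delta$-resolvable.
By Lemma~\ref{lem:rules}(iii), it remains to prove that
\[\cQ:=\cP'_t\wedge\{Z_t\}=\cP\wedge\Theta_t\wedge\Theta_{t+1}\wedge\{Z_t\}\]
is $4\delta$-resolvable.
Note that $\cQ$ is $3\delta$-sparse, by Lemma~\ref{lem:rules}(ii).

\medskip
\textbf{Replacing three partitions by one.}
Let
\[W^*:=W\cup W_t\cup W_{t+1}\cup\bigcup_{tL\leq j\leq(t+1)L}B_j,\]
so that $|W^*|\leq m^*$.
We claim that $\Pi(W^*,r^*)\wedge\{Z_t\}$ refines~$\cQ$.
It refines~$\cP$, by Observation~\ref{obs:profile} and our assumption on~$\cP$.
Now let $t'\in\{t,t+1\}$.
A path that starts in $Y$ and avoids $W$ stays in~$Y$.
Hence $\Pi(W\cup W_{t'},L)\wedge\{Y\}$, computed in~$G$, refines $\Pi(W_{t'},L)$, computed in~$G[Y]$.
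The latter refines $\Theta_{t'}$ by Lemma~\ref{lem:pin}(2).
The claim follows from Observation~\ref{obs:profile}.

Apply Lemma~\ref{lem:pin} \emph{in the graph $G$} to the set~$W^*$, with parameters $m^*$ and~$r^*$.
We obtain a $\delta$-sparse partial partition~$\Theta^*$, whose pinned set $W^{**}$ contains $W^*$ and has size at most~$M^*$.
By Lemma~\ref{lem:rules}(i), a sequence of $4\delta$-steps leads from $\cQ$ to $\cQ\wedge\Theta^*$.
Since $\Theta^*$ refines $\Pi(W^*,r^*)$, the claim gives
\[\cQ\wedge\Theta^*=\Theta^*\wedge\{Z_t\}.\]
As $N(Z_t)\subseteq W^*$, Lemma~\ref{lem:rules}(ii) shows that this partial partition is $\delta$-sparse, and not merely $4\delta$-sparse.

The union of its cells is $Y^*:=Z_t\setminus W^{**}$, and $N(Y^*)\subseteq W^{**}$.
By Lemma~\ref{lem:pin}(2), it is refined by $\Pi(W^{**},M^*)\wedge\{Y^*\}$.
Finally, $Y^*$ avoids every~$B_j$, so $\pw(G[Y^*])<p-1$ by~\eqref{eq:drop}.
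The induction hypothesis, with parameters $(p-1,M^*,M^*)$, shows that $\Theta^*\wedge\{Z_t\}$ is $4\delta$-resolvable.
Hence so is~$\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $n:=n(p+1,1,1)$, and apply Lemma~\ref{lem:sweep} with $W=\emptyset$, $Y=V(G)$, and $\cP=\{V(G)\}$.
By Lemma~\ref{lem:tww}, $\tww(G)\leq4^{4\delta}+4\delta\leq2^{480c+641}\leq2^{500(c+2)}$.
\end{proof}

\section{Extracting the induced subgraph}\label{sec:extract}

In Theorem~\ref{thm:local}, $n$ has to be large compared with the pathwidth.
We first show that the pathwidth can be bounded in terms of the target treewidth alone.
We then show that thinness can be obtained for any prescribed~$n$.

\subsection{Bounding the pathwidth}

\begin{lemma}\label{lem:pw}
For every $k\geq1$ there is an integer $p(k)$ such that every graph of treewidth at least $4k+3$ has an induced subgraph of treewidth at least $k$ and pathwidth at most~$p(k)$.
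\end{lemma}

\begin{proof}
By Theorem~\ref{thm:wl}, the graph has a well-linked set $Z$ of size $m:=4k+4$.
Let $G$ be a minimal induced subgraph that contains $Z$ and in which $Z$ is well-linked, and let $V:=V(G)$.
By Theorem~\ref{thm:wl} again, $\tw(G)\geq k$.

Fix $A,B\subseteq Z$ with $|A|=|B|$.
Consider the pairs $(P,Q)$ such that $A\subseteq P$, $B\subseteq Q$, $P\cup Q=V$, and $P\setminus Q$ is anticomplete to $Q\setminus P$.
They all satisfy $|P\cap Q|\geq|A|$, and we call $(P,Q)$ \emph{tight} if equality holds.
Let $C_{A,B}$ be the union of the sets $P\cap Q$ over all tight pairs.

Every vertex $v$ lies in some~$C_{A,B}$.
If $v\in Z$, take $A=B=\{v\}$.
Otherwise $Z$ is not well-linked in $G-v$.
Menger's theorem then gives, for some $A$ and~$B$, a pair as above in $G-v$ with $|P\cap Q|<|A|$, and we add $v$ to both of its sides.

Write $C:=C_{A,B}$.
We claim that
\begin{equation}\label{eq:pw}
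\pw(G[Y])\leq2m+\pw(G[Y\setminus C])\qquad\text{for every }Y\subseteq V.
\end{equation}
Order the tight pairs by letting $(P,Q)\leq(P',Q')$ if $P\subseteq P'$ and $Q\supseteq Q'$.
By submodularity, if $(P,Q)$ and $(P',Q')$ are tight, then so are $(P\cap P',Q\cup Q')$ and $(P\cup P',Q\cap Q')$.
Take a maximal chain $(A,V)=(P_0,Q_0)<\cdots<(P_h,Q_h)=(V,B)$ of tight pairs.
Set $S_i:=P_i\cap Q_i$ and $Q_{-1}:=V$.
The sets $X_i:=P_i\cap Q_{i-1}$, for $0\leq i\leq h$, form a path-decomposition of~$G$.
A vertex in two consecutive bags lies in some~$S_i$, so each vertex outside $C$ lies in exactly one bag.

We have $X_0=S_0$.
Let $i\geq1$, and suppose that some $v\in X_i\setminus(S_{i-1}\cup S_i)$ lies in $P\cap Q$ for a tight pair $(P,Q)$.
Then $\big((P\cap P_i)\cup P_{i-1},\,(Q\cup Q_i)\cap Q_{i-1}\big)$ is a tight pair with $v$ on both sides.
It lies strictly between $(P_{i-1},Q_{i-1})$ and $(P_i,Q_i)$, a contradiction.
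So every bag contains at most $2m$ vertices of~$C$.
Now replace each bag $X_i$ by an optimal path-decomposition of $G[(X_i\cap Y)\setminus C]$, with $X_i\cap Y\cap C$ added to all its bags.
This proves~\eqref{eq:pw}.

There are at most $4^m$ pairs $(A,B)$.
Applying~\eqref{eq:pw} to each in turn gives $\pw(G)\leq2m\cdot4^m$.
\end{proof}

\subsection{Thinning}

The next lemma is the contraction--uncontraction step of~\cite{Korhonen23,BHKM23}.

\begin{lemma}\label{lem:contract}
For all $b,k\geq1$, the following holds for every graph $G$ of sufficiently large treewidth.
Let $\mathcal Z$ be a family of disjoint connected sets, each of size at most~$b$.
Then there are sets $T_Z\subseteq Z$ with $1\leq|T_Z|\leq3$, for $Z\in\mathcal Z$, such that
\[\tw\Big(G-\bigcup_{Z\in\mathcal Z}(Z\setminus Z')\Big)\geq k\]
for every choice of connected sets $Z'$ with $T_Z\subseteq Z'\subseteq Z$.
\end{lemma}

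\begin{proof}
Contract each member of $\mathcal Z$ to a vertex.
The resulting graph has treewidth at least $(\tw(G)+1)/b-1$.
By Theorem~\ref{thm:grid}, it has a subgraph $J$ of maximum degree at most~3 and treewidth at least~$k$.
For each edge of~$J$, fix an edge of $G$ that represents it.
Let $T_Z$ consist of the ends of these edges that lie in~$Z$, or of an arbitrary vertex of $Z$ if there is none.
For any choice of the sets~$Z'$, the remaining graph has $J$ as a minor.
\end{proof}

We use it to simplify one set of bounded treedepth.
The resulting bound on the treewidth does not depend on the treedepth.

\begin{lemma}\label{lem:td}
For all $s,D,k\geq1$, the following holds for every graph $G$ of sufficiently large treewidth with no $K_s$ subgraph and no $K_{s,s}$ induced minor.
If $G[U]$ has treedepth at most~$D$, then there is a set $X\subseteq V(G)$ with $\tw(G[X])\geq k$ and $\tw(G[U\cap X])\leq4^s+1$.
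\end{lemma}

\begin{proof}
Fix a rooted forest witnessing the treedepth of~$G[U]$, in which the set $U_x$ of descendants of each node $x$ is connected in~$G$.
The set $\partial x:=N(U_x)\cap U$ consists of strict ancestors of~$x$.
Call $x$ \emph{light} if $|\partial x|<4^s$, and \emph{heavy} otherwise.
The roots are light.

If $y$ is heavy, then $\partial y$ contains a stable set of size~$s$, by Ramsey's theorem.
If $s$ siblings $y$ had the same such set, then this set and the sets $U_y$ would give a $K_{s,s}$ induced minor.
So every node has fewer than $s2^D$ heavy children.

For a light node~$x$, let $K_x$ consist of $x$ and of the descendants of $x$ that are reached from $x$ by visiting only heavy nodes.
Then $|K_x|\leq(s2^D)^D$.
Moreover, $U_x\setminus K_x$ is the union of the pairwise anticomplete sets~$U_y$, where $y$ ranges over the light nodes whose parent is in~$K_x$.

For $X\subseteq V(G)$, let $\Gamma_x(X)$ be the graph on $K_x\cap X$ in which $u$ and $v$ are adjacent if $G[U_x\cap X]$ has a $u$--$v$ path with no internal vertex in~$K_x$.
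If $X'\subseteq X$, then $\Gamma_x(X')$ is a subgraph of~$\Gamma_x(X)$.

\medskip
\textbf{Making every $\Gamma_x(X)$ have treewidth at most 2.}
We start from $X=V(G)$ and shrink $X$ in $D$ rounds, one for each depth in the forest.
In a round, we consider all light nodes $x$ of the given depth; their sets $U_x$ are disjoint.
For each edge $uv$ of $\Gamma_x(X)$, fix a path $P_{uv}$ that witnesses it.
For each component $Q$ of $\Gamma_x(X)$, let $Z_Q$ be the union of $V(Q)$ and of the vertex sets of the paths $P_{uv}$ with $uv\in E(Q)$.
The sets $Z_Q$ are connected and pairwise disjoint.
Each path has fewer than $2^D$ vertices, so the size of $Z_Q$ is bounded in terms of $s$ and~$D$.
Apply Lemma~\ref{lem:contract} to $G[X]$ and to the family of all these sets.

Fix~$Q$.
Join each vertex of $T_{Z_Q}$ to $V(Q)$ by a path in~$Z_Q$, possibly of length zero, whose only vertex in $K_x$ is its last one.
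Let $T$ be the set of these last vertices, so that $1\leq|T|\leq3$.
Let $Q'$ be a minimal connected induced subgraph of $Q$ that contains~$T$.
Let $Z'_Q$ consist of the vertices of the joining paths, of~$Q'$, and of the paths $P_{uv}$ with $uv\in E(Q')$.
This set is connected, contains $T_{Z_Q}$, and intersects $K_x$ exactly in~$V(Q')$.
We delete all the sets $Z_Q\setminus Z'_Q$ from~$X$.

Now $\Gamma_x(X)$ is a subgraph of the disjoint union of the graphs~$Q'$.
Let $F$ be a block of~$Q'$ with at least one edge.
The vertices of $F$ lie in distinct components of $Q'-E(F)$.
Each of these components intersects~$T$, since otherwise we could delete it from~$Q'$.
So $F$ has at most three vertices, and $\tw(Q')\leq2$.

Later rounds only shrink the graphs~$\Gamma_x(X)$.
So at the end we have $\tw(\Gamma_x(X))\leq2$ for every light~$x$.
We applied Lemma~\ref{lem:contract} $D$ times, so $\tw(G[X])\geq k$ if $\tw(G)$ is large enough in terms of $s,D,k$.

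\medskip
\textbf{Decomposing $G[U\cap X]$.}
For $C\subseteq U\cap X$, write $\partial C:=N(C)\cap U\cap X$.
We prove the following by induction from the leaves up.
If $x$ is light and $C$ is the vertex set of a component of $G[U_x\cap X]$, then $G[C\cup\partial C]$ has a tree-decomposition of width at most $4^s+1$ with $\partial C$ contained in a bag.
Applied to the roots, this proves the lemma.

Take a tree-decomposition of width at most 2 of the subgraph of $\Gamma_x(X)$ induced by $C\cap K_x$; use one empty bag if this set is empty.
Add $\partial C$ to every bag.
Since $\partial C\subseteq\partial x$, the bags have size at most $4^s+2$.
Let $C'$ be the vertex set of a component of $G[C\setminus K_x]$.
It is also the vertex set of a component of $G[U_y\cap X]$, for some light node $y$ strictly below~$x$.
The set $\partial C'$ is contained in the union of $\partial C$ and a clique of $\Gamma_x(X)$ inside $C\cap K_x$.
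So it is contained in a bag.
We attach to this bag the decomposition of $G[C'\cup\partial C']$ given by induction.
\end{proof}

\begin{lemma}\label{lem:thin}
For all $s,n,k\geq1$, every graph of sufficiently large treewidth with no $K_s$ subgraph and no $K_{s,s}$ induced minor has an $(n,4^s+1)$-thin induced subgraph of treewidth at least~$k$.
\end{lemma}

\begin{proof}
Take the coloring given by Theorem~\ref{thm:ltd}.
For each set of at most $n$ colors in turn, apply Lemma~\ref{lem:td} to the current graph, with $D=n$ and with $U$ the set of its vertices of these colors.
Then pass to the induced subgraph that the lemma provides.
The number of applications depends only on $s$ and~$n$, so we can ensure that the final graph has treewidth at least~$k$.
Any $n$ of its vertices use at most $n$ colors, and hence induce a graph of treewidth at most $4^s+1$.
\end{proof}

\subsection{Proofs of the main theorems}

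\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Set $c:=4^s+1$ and $d:=2^{500(c+2)}$.
Given~$k\geq1$, let $n$ be provided by Theorem~\ref{thm:local} for $c$ and~$p(k)$.
Consider a graph of sufficiently large treewidth with no $K_s$ subgraph and no $K_{s,s}$ induced minor.
By Lemma~\ref{lem:thin}, it has an $(n,c)$-thin induced subgraph of treewidth at least $4k+3$.
By Lemma~\ref{lem:pw}, the latter has an induced subgraph of treewidth at least $k$ and pathwidth at most~$p(k)$.
This subgraph is still $(n,c)$-thin, so its twin-width is at most~$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC$ be a hereditary class of unbounded treewidth.
It suffices to find $d$ such that, for every $k\geq1$, some graph of $\cC$ has treewidth at least $k$ and twin-width at most~$d$.
The graphs of $\cC$ of twin-width at most $d$ then form the desired subclass.

If $\cC$ contains all cliques, take $d=0$.
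If, for some~$s$, no graph of $\cC$ has a $K_s$ subgraph or a $K_{s,s}$ induced minor, apply Theorem~\ref{thm:uniform}.
So we may assume that the graphs of $\cC$ have arbitrarily large biclique induced minors.
We show that $d=2^{2000}$ works.

Given~$k$, let $n$ be provided by Theorem~\ref{thm:local} for $c=2$ and~$p(k)$.
Choose $r$ so large that all the outcomes of Theorem~\ref{thm:chs} have treewidth at least $4k+3$, and apply that theorem with $\ell=n$.
A biclique has twin-width~0.
Subdivided walls and their line graphs are planar, so they have twin-width at most~183.

The last possibility is that $\cC$ contains an $n$-ample $(r,r)$-constellation.
A connected subgraph of it on at most $n$ vertices contains at most one vertex of the stable set~$S$.
Removing this vertex leaves a disjoint union of paths.
So the constellation is $(n,2)$-thin.
By Lemma~\ref{lem:pw} and Theorem~\ref{thm:local}, it has an induced subgraph of treewidth at least $k$ and twin-width at most~$2^{2000}$.
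\end{proof}

\section{Layered wheels of large girth}\label{sec:girth}

We finish with Theorem~\ref{thm:girth}.
Let $T$ be an infinite rooted plane tree in which every node has a finite number of children, and at least two.
A \emph{layer} is the set of nodes of a given depth.
Let $G$ be a graph on $V(T)$ such that
\begin{itemize}[nosep]
\item each layer induces a path, in the left-to-right order;
\item every other edge joins a node to one of its ancestors; and
\item for some~$s$, the descendants of each node $v$ have in total at most $s$ neighbors among the strict ancestors of~$v$.
\end{itemize}
In the terminology of~\cite{ABBT25}, $G$ is a neat, upward-restricted layered wheel.

\begin{theorem}[{\cite[Theorem 1.6]{ABBT25}}]\label{thm:branch}
For every such $G$ and every~$h$, there is an integer $w$ with the following property.
Let $X\subseteq V(G)$ be finite, and suppose that every node of $T$ starts an infinite downward path with at most $h$ vertices in~$X$.
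Then $\tw(G[X])\leq w$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We may assume that $g\geq3$.
For fixed~$g$, the $g$-subdivisions of cliques have unbounded twin-width~\cite{tww2}.
Choose $s$ such that the $g$-subdivision $H$ of $K_s$ has twin-width more than~$d$.

We build $T$ and $G$ layer by layer.
Each node $v$ carries a set $A(v)$ of at most $s$ strict ancestors, which is empty for the root.
The children of $v$ are split into consecutive \emph{segments}, one for each set $A\subseteq A(v)\cup\{v\}$ with $|A|\leq s$.
Every node $u$ of this segment has $A(u)=A$.
The segment contains, for each pair $(x,y)\in A\times A$, a \emph{run} of $g$ consecutive nodes.
The first node of the run is adjacent to~$x$, and the last one is adjacent to~$y$.
The segment also contains $g$ \emph{plain} nodes at its start and after each run.
Apart from the paths on the layers, there are no other edges.

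The three conditions above hold, since a strict ancestor of $v$ with a neighbor among the descendants of $v$ belongs to~$A(v)$.
Let $\cC$ be the class of finite induced subgraphs of~$G$.
For every node~$v$, every deeper layer has a segment for the set~$\{v\}$.
So any two layers are joined by an edge, and $\cC$ has unbounded treewidth.

Each node has at most one neighbor in the layers above it.
Hence, in the deepest layer that it visits, any cycle contains a subpath between two distinct nodes that have such a neighbor.
This subpath has at least $g$ vertices, so the girth is at least~$g$.

Now let $G[X]\in\cC$ have twin-width at most~$d$, so that it has no induced copy of~$H$.
Starting from any node, we walk down~$T$, and let $A$ be the set of vertices of $X$ visited so far.
At each step we move to a child in the segment for~$A$.
This keeps $A\subseteq A(v)\cup\{v\}$ for the current node~$v$, so the next such segment exists as long as $|A|\leq s$.
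While $|A|<s$, we move to a plain node, so $A$ remains a stable set.
If $|A|=s$, then the segment for $A$ is not contained in~$X$.
Indeed, $A$ together with one run for each pair of distinct vertices of $A$ induces a copy of~$H$.
We then move to a node of this segment outside~$X$.

The resulting downward path has at most $s$ vertices in~$X$.
By Theorem~\ref{thm:branch}, the treewidth of $G[X]$ is bounded independently of~$X$.
\end{proof}

\end{document}
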